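\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Smax}{\mathcal{S}^{max}}
\def\bra#1{\langle{#1}|}
\def\ket#1{|{#1}\rangle}

\begin{document}

\title{Synchronization Bounds the Power of Multilevel Heat Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power of a three-level maser is limited by how strongly it synchronizes to its drive, but the direct extension of this bound is known to fail with four levels.
We prove a power-synchronization bound for any finite number of levels, any drive and any baths.
The drive enters through the norm of its commutator with the bare Hamiltonian, multiplied by a constant below $\sqrt2$ that does not depend on the number of levels.
If the driven transitions form no loops, the optimal constant is exactly one.
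We obtain the synchronization measure of the degenerate multilevel maser engine in closed form and show that this engine saturates the new bound, while exceeding the earlier one by the square root of its degeneracy.
Finally, we construct a two-bath engine whose loops force the constant up to at least $2/\sqrt3$.
\end{abstract}
\maketitle

\emph{Introduction.---}
A self-sustained oscillator can lock its phase to a weak signal \cite{pikovsky}, and it can do so even when it has only a few quantum levels \cite{roulet}.
The resulting theory of quantum synchronization now reaches into thermodynamics \cite{review}.
There, phase locking has a practical meaning, since a driven engine needs coherence to deliver work.
How much power can a given amount of synchronization support?

Jaseem \emph{et al.}~\cite{jaseem} answered this question for the three-level maser of Scovil and Schulz-DuBois \cite{scovil}.
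They found
\begin{equation}
|P^{ss}|\le 16\pi|\varepsilon|\,\omega_{32}\,\Smax ,
\label{eq:old}
\end{equation}
where $\varepsilon$ is the driving strength, $\omega_{32}$ is the frequency of the driven transition and $\Smax$ is the height of the peak of the phase distribution above the uniform one.
Their steady state has a single coherence, which fixes both sides of (\ref{eq:old}).
Larger machines behave differently.
Degeneracies allow synchronization without power \cite{solanki}, and coherences that prefer incompatible phases partly cancel in $\Smax$ \cite{murtadhoPRL}.
Murtadho, Thingna and Vinjanampathy \cite{murtadhoPRA} showed that, for this reason, a four-level engine violates the direct extension of (\ref{eq:old}).
To our knowledge, no general bound has taken its place.

Here we give such a bound for every finite-level machine.
We determine its optimal coefficient exactly for a large class of drives, which includes those of Refs.~\cite{jaseem,murtadhoPRL,murtadhoPRA}, and to within a factor $1.405$ for all others.
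We then exhibit thermal engines of every size that saturate it.

\emph{Thermal $N$-level atoms.---}
Let $H_0=\sum_{j=1}^N\omega_j\sigma_{jj}$, with $\sigma_{jk}=\ket{j}\bra{k}$, $\omega_{jk}=\omega_j-\omega_k$ and $\hbar=k_B=1$.
If $H_0$ is degenerate, we fix any one of its eigenbases.
The atom evolves under
\begin{equation}
\dot\rho=-i[H_0+V(t),\rho]+\mathcal{L}[\rho],
\end{equation}
where $V$ is the drive and $\mathcal{L}$ describes the baths.
As in Refs.~\cite{jaseem,murtadhoPRA}, we use the power of Boukobza and Tannor \cite{boukobza}, which is negative for an engine.
It can be written as
\begin{equation}
P=\tr\{\rho\,\Pi\},\qquad \Pi\equiv-i[H_0,V].
\label{eq:power}
\end{equation}
The power operator $\Pi$ is Hermitian, and its elements $\Pi_{jk}=-i\omega_{jk}V_{jk}$ vanish on the diagonal.
We write $\|\Pi\|$ for its operator norm.
The \emph{drive graph} has the levels as vertices and joins $j$ to $k$ when $\Pi_{jk}\neq0$.

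The general results below do not depend on $\mathcal{L}$.
They hold in the steady state and at each instant of a transient, at any detuning and driving strength.

\emph{Synchronization in multilevel engines.---}
The phase distribution is obtained by integrating the populations out of the Husimi function of SU($N$) coherent states \cite{nemoto,jaseem,murtadhoPRL}.
Its maximum excess over the uniform distribution is
\begin{equation}
\Smax=\frac{1}{c_N}\max_{z}\,\big(z^\dagger\rho z-1\big),\quad
c_N=\frac4\pi(2\pi)^{N-1}.
\label{eq:Smax}
\end{equation}
The maximum runs over \emph{phase vectors} $z=(e^{i\varphi_1},\dots,e^{i\varphi_N})^T$.
The factor $c_N$ is a normalization, with $c_3=16\pi$ and $c_4=32\pi^2$.
The quantities $P$, $\|\Pi\|$ and $\Smax$ are the same in all frames related by diagonal unitaries.

It is easy to bound the power by the $l_1$-norm of coherence, $|P|\le\max_{jk}|\Pi_{jk}|\,C_{l_1}(\rho)$.
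With a single coherence $C_{l_1}=c_N\Smax$, which gives (\ref{eq:old}).
In general one only has $C_{l_1}\ge c_N\Smax$, and the argument breaks down.

We avoid the $l_1$-norm by using random phases.
Call a Hermitian matrix $A$ with zero diagonal \emph{realizable} if there is a random phase vector with
\begin{equation}
\E[zz^\dagger]=\id+A .
\label{eq:real}
\end{equation}
An average cannot exceed a maximum, so for every state
\begin{equation}
\tr\{\rho A\}=\E[z^\dagger\rho z-1]\le c_N\Smax .
\label{eq:avg}
\end{equation}
The task is thus to realize the largest possible multiples of $\pm\Pi$.
The phases must be correlated in a prescribed way along the driven transitions and exactly uncorrelated for all other pairs of levels.
The second condition removes the competing coherences from the average in (\ref{eq:avg}).

The matrices (\ref{eq:real}) form the complex cut polytope \cite{sinjorgo}, which is known to contain a neighborhood of the identity \cite{dykema}.
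The general estimates of which we are aware lose a factor $\lfloor\sqrt N\rfloor$ \cite{kribs}, or a factor of order $\log N$ in the analogous real problem \cite{charikar}.
We will see that for the operator norm there is no loss that grows with $N$.

\emph{Engine performance \& the synchronization bound.---}
Our main result is that, for every $N$ and every state,
\begin{equation}
|P|\le K\,c_N\,\big\|[H_0,V]\big\|\,\Smax ,
\label{eq:main}
\end{equation}
where the constant $K$ is as follows.

(a) For every drive, (\ref{eq:main}) holds with $K=1.405$.

(b) If the drive graph has no loops, (\ref{eq:main}) holds with $K=1$.
The same is true if each loop has at most four levels and no transition lies on two loops.

(c) There is no drive with $\Pi\ne0$ for which (\ref{eq:main}) holds in all states with $K<1$.

For the three-level maser $\|\Pi\|=|\varepsilon|\omega_{32}$, so (b) contains (\ref{eq:old}).
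It also covers every other way of driving three levels, as well as ladders and stars of any size with arbitrary amplitudes and frequencies.
It remains valid when each level is replaced by a manifold that enters $\Pi$ through a single bright state.

Complete proofs are in the supplemental material.
For (a) we take the phases of correlated Gaussian amplitudes.
Discarding the moduli distorts the correlations, and we undo the distortion in advance, following the approach of Krivine and Haagerup to Grothendieck's inequality \cite{krivine,haagerup}.
The correction is of third order in the elements of $\Pi$, so its row sums are controlled by $\|\Pi\|$ for any $N$.
For (b) we join two parts of the drive graph at a common level, placing their contributions to that level in quadrature with a random sign.
Quadrature keeps the sum on the unit circle, and the sign decorrelates the two parts.

We now show that thermal engines saturate the bound.
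Consider the degenerate maser of Ref.~\cite{murtadhoPRL}, with $\omega_1<\omega_2<\omega_3=\dots=\omega_N$.
The cold bath couples $\ket1$ to $\ket2$ with decay rate $\Gamma_c=\gamma_c(\bar n_c+1)$.
The hot bath couples $\ket1$ independently to each upper level with decay rate $\Gamma_h=\gamma_h(\bar n_h+1)$.
A resonant drive connects $\ket2$ to the upper levels with strengths $\varepsilon b_j$, where $b_j\ge0$ and $\sum_{j\ge3}b_j^2=1$.
The drive graph is a star and $\|\Pi\|=\varepsilon\omega_{32}$.

In the engine regime, $\bar n_h>\bar n_c$, Ref.~\cite{murtadhoPRL} obtained $\Smax$ analytically for two upper levels and numerically for more.
For all $N$ and all couplings we find
\begin{equation}
P^{ss}=-2\varepsilon\omega_{32}\,\chi r,\qquad
c_N\Smax=r\,(1+\chi^2-d^2).
\label{eq:maser}
\end{equation}
Here $\chi=\Gamma_h/2\varepsilon$, and $r>0$ is the amount by which the drive depletes the bright state $\ket b=\sum_jb_j\ket j$ relative to the undriven upper states.
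The number $d$ is the distance from $\chi$ to the interval
\begin{equation}
I=\Big[\max\Big\{0,\;2\max_jb_j-\sum_jb_j\Big\},\ \sum_jb_j\Big],
\label{eq:I}
\end{equation}
which always contains $1$.
Setting $\chi=1$ gives $d=0$, and therefore
\begin{equation}
|P^{ss}|=c_N\|\Pi\|\,\Smax\quad\text{at}\quad 2\varepsilon=\Gamma_h .
\label{eq:sat}
\end{equation}
At this point the drive reduces the population inversion by the fraction $\Gamma_h/(\Gamma_h+\Gamma_c)$.
For $\Gamma_c\gg\Gamma_h$ the bound is thus saturated with an almost undeformed limit cycle, as the notion of synchronization requires \cite{roulet,jaseem}.

This fixes the size of the violation found in Ref.~\cite{murtadhoPRA}.
The inequality tested there is $|P^{ss}|\le c_N\max_{jk}|\Pi_{jk}|\,\Smax$.
For a star with $N-2$ arms, $\|\Pi\|\le\sqrt{N-2}\,\max_{jk}|\Pi_{jk}|$, with equality for equal arms.
By (b) and (\ref{eq:sat}), the largest possible violation is exactly the factor $\sqrt{N-2}$.
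In their four-level engine it never exceeds $\sqrt2$, whatever the level splitting or the noise-induced coherence.

Some restriction on the drive is necessary in (b).
Take four excited levels, pump them from a common ground state with two thermal baths, and drive all six transitions between them.
For the amplitudes given in the supplemental material, the steady state is an engine with
\begin{equation}
\frac{|P^{ss}|}{c_5\|\Pi\|\,\Smax}\longrightarrow\frac{2}{\sqrt3}
\label{eq:loops}
\end{equation}
in the limit of weak driving.
No choice of phases satisfies all six coherences at once, whereas all six contribute fully to the power.
The best constant $K_*$ valid for all drives therefore obeys
\begin{equation}
1.154<2/\sqrt3\le K_*\le1.405 ,
\end{equation}
even if one admits only the steady states of two-bath engines.

\emph{Discussion.---}
Synchronization limits the power of every finite-level machine.
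The violation of the three-level bound in larger engines comes from measuring the drive by its strongest transition.
Once the drive is measured by $\|[H_0,V]\|$, competition between coherences gains nothing for loop-free drives and at most a factor $1.405$ otherwise.
Conversely, a measured power certifies a minimum amount of synchronization without tomography or a model of the baths.

The proofs apply to any observable with zero diagonal.
They therefore also bound Alicki's power $\tr\{\rho\dot V\}$ \cite{alicki} for an off-diagonal drive.
Applied to the off-diagonal part of the heat current operator, they give a bound on coherent heat for any $N$, of the kind found for four levels in Ref.~\cite{murtadhoPRA}.

Two questions remain open.
We have not determined $K_*$ exactly.
Also, the optimality in (c) refers to all density matrices.
We have attained it in thermal steady states for star-shaped drives, but for other drives a particular model of the baths might obey a smaller coefficient.

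\clearpage
\widetext

\section*{Supplementary Material}

\emph{Measure of synchronization.---}
We first recall Eq.~(\ref{eq:Smax}), which is derived in Ref.~\cite{murtadhoPRL}.
An SU($N$) coherent state has components $\sqrt{p_j}\,z_j$.
Under the invariant measure, the populations $p_j$ are uniform on the simplex and the $N-1$ relative phases are uniform and independent of them.
The simplex averages are $\langle p_j\rangle=1/N$ and $\langle\sqrt{p_jp_k}\rangle=\pi/4N$ for $j\ne k$.
The normalized phase distribution is therefore
\begin{equation}
\frac{N}{(2\pi)^{N-1}}\sum_{j,k}\langle\sqrt{p_jp_k}\rangle\,\bar z_j\rho_{jk}z_k
=\frac{1}{(2\pi)^{N-1}}\Big[1+\frac\pi4\big(z^\dagger\rho z-1\big)\Big].
\end{equation}
Subtracting the uniform distribution and maximizing gives Eq.~(\ref{eq:Smax}).
From now on we write
\begin{equation}
s(\rho)\equiv c_N\Smax=\max_z\sum_{j\ne k}\bar z_j\rho_{jk}z_k\ge0 .
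\end{equation}

By Eq.~(\ref{eq:avg}), the inequality $|P|\le\kappa\,s$ holds whenever both $\Pi/\kappa$ and $-\Pi/\kappa$ are realizable.
This step uses only that $\rho$ is Hermitian with unit trace, so it also applies to the Redfield dynamics of Ref.~\cite{murtadhoPRA}.

The criterion is also necessary.
The convex hull of the matrices $zz^\dagger$ is compact.
If $A$ is not realizable, a hyperplane separates $\id+A$ from this hull, so some Hermitian $M$ has $\tr\{M(\id+A)\}>\max_zz^\dagger Mz$.
The diagonal of $M$ contributes equally to both sides and can be set to zero.
For small $\delta>0$, the state $\rho=\id/N+\delta M$ then has $\tr\{\rho A\}>s(\rho)$.
Hence the optimal coefficient for a given drive is exactly the least $\kappa$ for which $\pm\Pi/\kappa$ are realizable.

To prove (c), let $\ket\psi$ be a normalized eigenvector of $\Pi$ whose eigenvalue has modulus $\|\Pi\|$, and take $\rho=(\id-\ket\psi\bra\psi)/(N-1)$.
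Since $\tr\,\Pi=0$,
\begin{equation}
|P|=\frac{\|\Pi\|}{N-1},\qquad
s(\rho)=\max_z\frac{1-|\langle\psi|z\rangle|^2}{N-1}\le\frac1{N-1}.
\end{equation}
Thus $|P|\ge\|\Pi\|\,s$ with $P\ne0$, which excludes $K<1$.

\medskip
\emph{Bound for arbitrary drives.---}
We use the following results of Haagerup \cite{haagerup}, which are also proved in Secs.~2, 3 and 5 of Ref.~\cite{friedland}.
Define
\begin{equation}
F(x)=x\int_0^{\pi/2}\frac{\cos^2t\;dt}{\sqrt{1-|x|^2\sin^2t}},\qquad x\in\mathbb{C},\ |x|\le1 .
\end{equation}

(H1) If $g_1,g_2$ are jointly circular complex Gaussian variables of unit variance with $\E[g_1\bar g_2]=x$, then $\E\big[g_1\bar g_2/|g_1g_2|\big]=F(x)$.

(H2) $F$ maps the closed unit disk bijectively onto itself, and
\begin{equation}
F^{-1}(y)=\frac4\pi\,y-\sum_{m\ge1}\beta_m\,y|y|^{2m},\qquad
\beta_m\ge0,\qquad \sum_{m\ge1}\beta_m=\frac4\pi-1 .
\end{equation}

(H3) The increasing function $\phi(a)=\frac4\pi a+\sum_{m\ge1}\beta_ma^{2m+1}$ on $[0,1]$ equals $1$ at $a=a_0$, where $1/a_0=1.4049\ldots$

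We claim that every Hermitian $A$ with zero diagonal and $a\equiv\|A\|\le a_0$ is realizable.
Statement (a) follows by taking $A=\pm a_0\Pi/\|\Pi\|$.

Since $|A_{jk}|\le a<1$, we can define a Hermitian matrix $Y$ with zero diagonal by $Y_{jk}=F^{-1}(A_{jk})$.
By (H2),
\begin{equation}
Y=\frac4\pi A-R,\qquad R_{jk}=\sum_{m\ge1}\beta_m\,A_{jk}|A_{jk}|^{2m}.
\end{equation}
Each row of $A$ satisfies $\sum_k|A_{jk}|^2=(A^2)_{jj}\le a^2$.
Consequently
\begin{equation}
\sum_k|R_{jk}|\le\sum_{m\ge1}\beta_m\,a^{2m-1}\sum_k|A_{jk}|^2\le\sum_{m\ge1}\beta_m\,a^{2m+1}.
\end{equation}
The norm of a Hermitian matrix is at most its largest absolute row sum, so
\begin{equation}
\|Y\|\le\frac4\pi a+\|R\|\le\phi(a)\le1 .
\end{equation}
The matrix $\id+Y$ is therefore positive semidefinite with unit diagonal.
Let $g$ be a circular complex Gaussian vector with this covariance, and set $z_j=g_j/|g_j|$.
By (H1), $\E[z_j\bar z_k]=F(Y_{jk})=A_{jk}$ for all $j\ne k$.
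This proves the claim.

The numerical value in (H3) is not needed for the slightly weaker constant $K=\sqrt2$.
Indeed, (H2) gives $\phi(a)\le\frac4\pi a+(\frac4\pi-1)a^3$, which is below $0.998$ at $a=1/\sqrt2$.

\medskip
\emph{Drives with unit constant.---}
Call a graph $G$ \emph{exact} if every Hermitian $A$ that is supported on the edges of $G$ and obeys $\id+A\ge0$ is realizable.
Since $\id\pm\Pi/\|\Pi\|\ge0$, an exact drive graph gives $K=1$.
We prove (b) in three steps.

\emph{Step 1: if two exact graphs $G_1,G_2$ share at most one vertex, their union is exact.}
If they share none, take independent realizations and multiply one of them by a random sign.
Suppose they share the vertex $v$, and let $X=\id+A\ge0$ be supported on the union.
Below, $j$ denotes a vertex of $G_1$ other than $v$, and $k$ a vertex of $G_2$ other than $v$.

We first split $X$ at $v$, as is standard for sparse positive matrices \cite{agler}.
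Write $X$ as the Gram matrix of unit vectors $u_j,u_v,u_k$, and let $U$ be the span of the $u_k$.
Every $u_j$ is orthogonal to $U$, because $X_{jk}=0$.
Decompose
\begin{equation}
u_v=\alpha'u'+\alpha''u'',\qquad \alpha',\alpha''\ge0,\qquad \alpha'^2+\alpha''^2=1,
\end{equation}
with unit vectors $u'\perp U$ and $u''\in U$.
If a coefficient vanishes, choose the corresponding unit vector in a new dimension, orthogonal to all the others.
Let $X'$ be the Gram matrix of $u'$ and the $u_j$, and let $X''$ be that of $u''$ and the $u_k$.
Then $X_{vj}=\alpha'X'_{vj}$ and $X_{vk}=\alpha''X''_{vk}$.
Both matrices are positive semidefinite with unit diagonal, and their off-diagonal parts are supported on $G_1$ and $G_2$, respectively.

By hypothesis there are independent random phase vectors $z',z''$ with second moments $X',X''$.
Let $\tau=\pm1$ be a further independent fair sign, and define
\begin{equation}
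w=i\tau\,z'_v\,\bar z''_v\;z''.
\end{equation}
The prefactor is an overall phase, so $\E[ww^\dagger]=X''$.
Averaging over $\tau$ gives $\E[z'w^\dagger]=0$.
Now set
\begin{equation}
z_j=z'_j,\qquad z_k=w_k,\qquad z_v=\alpha'z'_v+\alpha''w_v=(\alpha'+i\tau\alpha'')\,z'_v .
\end{equation}
Every component has modulus one, including $z_v$.
Moreover $\E[z_v\bar z_j]=\alpha'X'_{vj}=X_{vj}$, $\E[z_v\bar z_k]=\alpha''X''_{vk}=X_{vk}$ and $\E[z_j\bar z_k]=0$.
The remaining moments are those of $z'$ and $w$, so $\E[zz^\dagger]=X$.

\emph{Step 2: graphs with at most three vertices are exact.}
This is known \cite{litam,dykema}, and we recall the argument.
Positive semidefinite matrices with unit diagonal form a compact convex set.
Let $X=LL^\dagger$ belong to it, where $L$ has full column rank $l\ge2$.
Hermitian $l\times l$ matrices have real dimension $l^2>3$, so some nonzero Hermitian $T$ makes the diagonal of $LTL^\dagger$ vanish.
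For small $\delta$, both $X\pm\delta LTL^\dagger$ lie in the set, and $X$ is not extreme.
All extreme points thus have rank one and are of the form $zz^\dagger$.

\emph{Step 3: a loop of four vertices is exact.}
This is close to Tonge's theorem that the complex Grothendieck constant of $2\times2$ matrices is one \cite{tonge}.
Grouping opposite vertices gives
\begin{equation}
\id+A=\begin{pmatrix}\id&B\\B^\dagger&\id\end{pmatrix},
\end{equation}
which is positive semidefinite exactly when the $2\times2$ matrix $B$ has $\|B\|\le1$.
Each singular value of $B$ is the mean of two phase factors, so $B$ is the mean of two unitaries.
By convexity we may assume that $B$ is unitary.
The vectors $u\in\mathbb{C}^2$ whose components have equal moduli form a great circle of the Bloch sphere.
Those for which $B^\dagger u$ has this property form another great circle.
The two circles have a pair of antipodal points in common, which we represent by orthogonal vectors $u_\pm$ of length $\sqrt2$.
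Choose $u=u_\pm$ with equal probabilities, so that $\E[uu^\dagger]=\id$.
Then $z=(u,B^\dagger u)$ is a phase vector with $\E[zz^\dagger]=\id+A$.

The blocks of any graph allowed in (b) are single vertices, edges, triangles or loops of four vertices.
The graph is assembled from its blocks by unions that share at most one vertex.
Steps 1--3 therefore prove (b).

Finally, we justify the extension to bright states.
Suppose that the levels are grouped into disjoint manifolds $\mu$ and that
\begin{equation}
\Pi=\sum_{\mu\ne\nu}\Pi'_{\mu\nu}\ket{b_\mu}\bra{b_\nu},
\end{equation}
where $\ket{b_\mu}$ is a unit vector in manifold $\mu$ and the graph of $\Pi'$ is exact.
Then $\|\Pi\|=\|\Pi'\|$.
A star whose couplings are the components of $b_\mu$ has no loops and has norm one, so it is realizable.
This provides a phase $\xi_\mu$ and a phase vector $u_\mu$ with $\E[u_\mu u_\mu^\dagger]=\id$ and $\E[\bar\xi_\mu u_\mu]=b_\mu$.
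Let $\zeta$ realize $\pm\Pi'/\|\Pi'\|$, and take $\zeta$ and the pairs $(\xi_\mu,u_\mu)$ independent.
The phase vector with blocks $\zeta_\mu\bar\xi_\mu u_\mu$ then realizes $\pm\Pi/\|\Pi\|$.

\medskip
\emph{Steady state and power of the multilevel maser.---}
Both engines in the main text have a dissipator of the form
\begin{equation}
\mathcal{L}[\rho]=\sum_{j\ge2}\Big(\Gamma_j\,\mathcal{D}[\sigma_{1j}]\rho+w_j\,\mathcal{D}[\sigma_{j1}]\rho\Big),\qquad
\mathcal{D}[O]\rho=O\rho O^\dagger-\tfrac12\{O^\dagger O,\rho\},
\end{equation}
with $\Gamma_j>0$.
Their drives are resonant and act only on the excited levels, so in the interaction picture $V$ is constant.
The coherences $\rho_{j1}$ obey a homogeneous damped equation and vanish in the steady state.
The block $\varrho$ of excited levels obeys
\begin{equation}
\dot\varrho=-i[V,\varrho]-\tfrac12\{\hat\Gamma,\varrho\}+\rho_{11}W,\qquad
\hat\Gamma=\mathrm{diag}(\Gamma_j),\quad W=\mathrm{diag}(w_j).
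\label{eq:block}
\end{equation}
The homogeneous part strictly decreases the Hilbert--Schmidt norm.
The stationary $\varrho$ is therefore unique and proportional to $\rho_{11}$, and normalization fixes $\rho_{11}>0$.

For the maser, $\Gamma_2=\Gamma_c$ and $w_2=\gamma_c\bar n_c$, while $\Gamma_j=\Gamma_h$ and $w_j=\gamma_h\bar n_h$ for $j\ge3$.
The drive is $V=\varepsilon(\ket2\bra b+\ket b\bra2)$.
Define $q_h=\rho_{11}\bar n_h/(\bar n_h+1)$ and $q_c=\rho_{11}\bar n_c/(\bar n_c+1)$.
The upper states orthogonal to $\ket b$ are not driven, so each has population $q_h$ and no coherences.
The remaining stationary conditions are
\begin{subequations}
\begin{align}
0&=2\varepsilon\,\mathrm{Im}\rho_{2b}-\Gamma_h(\rho_{bb}-q_h),\\
0&=-2\varepsilon\,\mathrm{Im}\rho_{2b}-\Gamma_c(\rho_{22}-q_c),\\
0&=-\tfrac12(\Gamma_h+\Gamma_c)\rho_{2b}-i\varepsilon(\rho_{bb}-\rho_{22}).
\end{align}
\end{subequations}
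With $\chi=\Gamma_h/2\varepsilon$, their solution is
\begin{equation}
\rho_{bb}=q_h-r,\qquad
\rho_{22}=q_c+\frac{\Gamma_h}{\Gamma_c}r,\qquad
\rho_{2b}=-i\chi r,\qquad
r=\frac{4\varepsilon^2\Gamma_c\,(q_h-q_c)}{(\Gamma_h+\Gamma_c)(\Gamma_h\Gamma_c+4\varepsilon^2)}.
\end{equation}
For $\bar n_h>\bar n_c$ we have $r>0$, and the power is $P^{ss}=2\varepsilon\omega_{32}\,\mathrm{Im}\rho_{2b}=-2\varepsilon\omega_{32}\chi r$.

The steady state is the sum of a diagonal matrix and
$-r\ket b\bra b-i\chi r\,(\ket2\bra b-\ket b\bra2)$.
Writing $Z=\sum_{j\ge3}b_jz_j$, we obtain
\begin{equation}
z^\dagger\rho^{ss}z-1=r\,\big[1-|Z|^2+2\chi\,\mathrm{Im}(\bar z_2Z)\big].
\end{equation}
The maximum over $z_2$ is $r\,[1+\chi^2-(|Z|-\chi)^2]$.
By the polygon inequalities, the values taken by $|Z|$ fill the interval $I$ of Eq.~(\ref{eq:I}).
This proves Eq.~(\ref{eq:maser}).

The interval contains $1$, since $\sum_jb_j\ge1$ and $2\max_jb_j-\sum_jb_j\le\max_jb_j\le1$.
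At $\chi=1$ we therefore have $s=2r$ and $|P^{ss}|=2r\varepsilon\omega_{32}$, which is Eq.~(\ref{eq:sat}).
The inversion at this point is $\rho_{bb}-\rho_{22}=(q_h-q_c)\,\Gamma_c/(\Gamma_h+\Gamma_c)$, compared with $q_h-q_c$ for the undriven states.

\medskip
\emph{Steady state and power of an engine with loops.---}
Take $N=5$ with distinct levels $\omega_1<\dots<\omega_5$ and distinct transition frequencies.
Couple each transition $\ket1\leftrightarrow\ket j$ to both baths, with strengths $\gamma_{h,j}$ and $\gamma_{c,j}$.
The rates are
\begin{equation}
\Gamma_j=\gamma_{h,j}(\bar n_{h,j}+1)+\gamma_{c,j}(\bar n_{c,j}+1),\qquad
w_j=\gamma_{h,j}\bar n_{h,j}+\gamma_{c,j}\bar n_{c,j}.
\end{equation}
The strengths can be chosen so that all $\Gamma_j$ equal a common $\Gamma$, while $w_j/\Gamma$ takes any value between $e^{-\omega_{j1}/T_c}$ and $e^{-\omega_{j1}/T_h}$.
If $\omega_{51}/T_h<\omega_{21}/T_c$, these four intervals have a common interior point.
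We can then arrange that $w_j=w_0+\nu\omega_j$ with a small $\nu>0$.

Drive each of the six excited transitions resonantly with $V_{jk}=-\lambda C_{jk}/\omega_{jk}$, where $\lambda>0$ and
\begin{equation}
C=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},\qquad C^2=-3\,\id .
\end{equation}
Then $\Pi=i\lambda C$ on the excited levels, so $\|\Pi\|=\sqrt3\,\lambda$ and $\tr\,\Pi^2=12\lambda^2$.
Since $-i[V,W]=-\nu\Pi$, the stationary solution of Eq.~(\ref{eq:block}) is
\begin{equation}
\varrho=\frac{\rho_{11}}{\Gamma}W-p\,\Pi+O(\lambda^2),\qquad p=\frac{\nu\rho_{11}}{\Gamma^2}>0 .
\end{equation}
It follows that
\begin{equation}
P^{ss}=-12p\lambda^2+O(\lambda^3),\qquad
s=p\lambda\,\max_z\big(-iz^\dagger Cz\big)+O(\lambda^2).
\end{equation}

The remaining maximum equals $6$.
An equivalent inequality appears in the study of the complex cut polytope \cite{sinjorgo}, and we give a short proof.
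Denote the four phases by $\theta_1,\dots,\theta_4$ and set
\begin{equation}
x_1=\frac{\theta_2+\theta_4-\theta_1-\theta_3}{2},\qquad
x_2=\frac{\theta_2+\theta_3-\theta_1-\theta_4}{2},\qquad
x_3=\frac{\theta_3+\theta_4-\theta_1-\theta_2}{2}.
\end{equation}
Combining the sines that belong to disjoint pairs of levels gives
\begin{align}
-iz^\dagger Cz&=2\sum_{j<k}C_{jk}\sin(\theta_k-\theta_j)
=4\,(\sin x_1\cos x_2+\sin x_2\cos x_3+\sin x_3\cos x_1)\nonumber\\
&\le2\sum_{l=1}^3(\sin^2x_l+\cos^2x_l)=6 .
\end{align}
Equality holds at $\theta=(0,\frac\pi2,\frac\pi2,\frac\pi2)$.
For small $\lambda$ the power is negative, so the machine is an engine, and
\begin{equation}
\lim_{\lambda\to0}\frac{|P^{ss}|}{\|\Pi\|\,s}=\frac{12}{6\sqrt3}=\frac2{\sqrt3}.
\end{equation}
This proves Eq.~(\ref{eq:loops}).

\end{document}
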